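\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{On the global well-posedness of the three-dimensional axisymmetric Boussinesq system with critical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Boussinesq system in $\mathbb{R}^3$ with viscosity $\nu|D|^{\alpha}$ and thermal diffusion $\kappa|D|^{\beta}$, for large axisymmetric data without swirl. We prove that solutions stay regular for all time as soon as one of the two equations carries one derivative of dissipation. This includes the critical cases $\nu=0$, $\beta=1$ and $\kappa=0$, $\alpha=1$. When $\nu,\kappa>0$, we also prove global regularity for $\frac23<\alpha<2$ and $\alpha+\beta>1$.
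\end{abstract}

\section{Introduction}

The three-dimensional Boussinesq system with fractional dissipation reads
\begin{equation}\label{B}
\begin{cases}
\partial_t u+u\cdot\nabla u+\nabla \pi+\nu|D|^{\alpha}u=\theta e_3,\qquad (t,x)\in\mathbb{R}^+\times\mathbb{R}^3,\\
\partial_t\theta+u\cdot\nabla\theta+\kappa|D|^{\beta}\theta=0,\\
\operatorname{div}u=0,\qquad (u,\theta)|_{t=0}=(u^0,\theta^0).
\end{cases}
\end{equation}
Here $\nu,\kappa\ge0$, $\alpha,\beta\in\,]0,2]$, and $|D|^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. The unknowns are the velocity $u$, the temperature $\theta$ and the pressure $\pi$. Since \eqref{B} contains the Euler and Navier--Stokes equations, we restrict ourselves to \emph{axisymmetric solutions without swirl}:
\[
u=u^r(t,r,x_3)e_r+u^3(t,r,x_3)e_3,\qquad \theta=\theta(t,r,x_3),\qquad r=(x_1^2+x_2^2)^{1/2}.
\]
For $\theta=0$ such flows are globally regular, by the work of Ladyzhenskaya \cite{La} and Ukhovskii--Yudovich \cite{UY}. The reason is that the vorticity $\omega=\curl u$, divided by $r$, obeys a maximum principle. Buoyancy destroys this principle, and the question is how much dissipation restores regularity.

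In the plane, a Laplacian in either equation is enough \cite{Ch,HL}. Hmidi, Keraani and Rousset \cite{HKR1,HKR2} lowered this to the critical operator $|D|$ by combining the vorticity with a Riesz transform of the temperature. Miao and Xue \cite{MX} introduced the modified Riesz transform $|D|^{-\alpha}\partial_1$ and treated a region in which both orders are below one. The region $\alpha>\frac23$, $\alpha+\beta>1$ was completed by Stefanov, Wu, Xu and Ye \cite{SWXY}. For further planar results see \cite{JMWZ,SWXY2,LWXY}.

For axisymmetric flows in $\mathbb{R}^3$, the case $\nu>0$, $\alpha=2$ was solved by Abidi, Hmidi and Keraani \cite{AHK} under a condition on the support of $\theta^0$, and by Hmidi and Rousset \cite{HR1} in general. Hmidi and Rousset \cite{HR2} also solved the inviscid case with $\beta=2$. Miao and Zheng \cite{MZ1,MZ2} replaced the Laplacian by the horizontal Laplacian. All the large data results known to us in this class thus need an operator of order two, whereas order one suffices in the plane. We close this gap.

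\begin{theorem}\label{T1}
Assume that $\nu|\xi|^\alpha-\kappa|\xi|^\beta$ is not identically zero and that
\[
\text{\rm(a)}\quad \kappa>0,\ \beta\ge1,\qquad\text{or}\qquad \text{\rm(b)}\quad \nu>0,\ \alpha\ge1 .
\]
Let $s>\frac52$, and let $(u^0,\theta^0)\in H^s$ be axisymmetric without swirl, with $\operatorname{div}u^0=0$. Suppose that $\omega^0/r\in L^p$ and $\theta^0\in W^{1,p}$ for some $p\in\,]1,2[$. Then \eqref{B} has a unique global solution $(u,\theta)\in C(\mathbb{R}^+;H^s)$.
\end{theorem}

With dissipation in both equations, both orders may be less than one.

\begin{theorem}\label{T2}
Let $\nu,\kappa>0$, $\frac23<\alpha<2$ and $\alpha+\beta>1$. Let $s>\frac52$, and let $(u^0,\theta^0)\in H^s$ be axisymmetric without swirl, with $\operatorname{div}u^0=0$. Then \eqref{B} has a unique global solution $(u,\theta)\in C(\mathbb{R}^+;H^s)$.
\end{theorem}

\begin{remark}
Theorem \ref{T1} allows $\nu=0$ in case (a) and $\kappa=0$ in case (b). Its integrability assumptions hold for all Schwartz data. The excluded case $\nu=\kappa$, $\alpha=\beta$ is covered by Theorem \ref{T2} if $\alpha<2$ and by \cite{HR1} if $\alpha=2$. We prove nothing when $\alpha,\beta<1$ and either $\alpha\le\frac23$ or $\alpha+\beta\le1$.
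\end{remark}

We start from the change of unknown of \cite{HKR1,HKR2,MX}. Take for instance $\nu=0$, $\kappa=\beta=1$ and drop the nonlinear terms. Then
\[
\partial_t\omega=\curl(\theta e_3),\qquad \partial_t\theta=-|D|\theta,
\]
so $\Gamma=\omega-\R\theta$ is conserved, where $\R\theta=-|D|^{-1}\curl(\theta e_3)$. For the full system, $\Gamma$ is driven by the commutator $[\R,u\cdot\nabla]\theta$, which has the size of $|\nabla u||\theta|$, and by vortex stretching.

To remove the stretching one divides by $r$. To bound the stretching rate $u^r/r$, one then wants $\omega/r\in L^q$ with $q>3$. If the dissipation has order two, the operator $r^{-1}\R$ has order zero, and this is what \cite{HR2} exploits. In the critical case it has order one near the axis. Moreover $\nabla u$ does not vanish on the axis, so $\nabla u/r$ belongs to $L^q$ only for $q<2$.

We therefore proceed in two stages. First we show that the commutator obeys a \emph{linear} estimate in $L^p$ with weight $1/r$ for $p<2$, involving only $\norm{\theta}_{L^\infty}$. This bounds $\omega/r$ in $L^p$. If $p>\frac32$, the bound is subcritical near the axis, and in case (b) the viscosity does the rest. In case (a) we feed it into a weighted smoothing effect for $\theta$. The resulting decay of the dyadic blocks of $\theta$ near the axis compensates the non-vanishing part of $\nabla u$ and lets us reach $q>3$.

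Section 2 collects the dyadic tools and the transport-diffusion estimates. Section 3 contains the commutator estimates. The theorems are proved in Section 4, and three technical lemmas are proved in Section 5.

\section{Preliminaries}

\subsection{Notations}

$\bullet$ $X\lesssim Y$ means $X\le CY$, where $C$ depends only on the exponents and the coefficients of \eqref{B}. Constants $C_T$ may also depend on the data and on $T<\infty$. We write $\norm{\cdot}_\ell$ for the norm of $L^\ell(\mathbb{R}^3)$, $\ell'$ for the dual exponent, and $M$ for the Hardy--Littlewood maximal operator.
\\
$\bullet$ We set $x=(x',x_3)$ and $x^\perp=(-x_2,x_1,0)=re_\phi$. A vector or matrix field is \emph{equivariant} if it commutes with the rotations about the axis $\{r=0\}$. A continuous equivariant vector field with zero third component vanishes on the axis.
\\
$\bullet$ A field $W=f(r,x_3)x^\perp$ is called \emph{azimuthal}. Examples are $\omega$ and $\curl(\theta e_3)$. Radial Fourier multipliers preserve azimuthal fields. Since $|e_\phi\cdot\nabla W|=|W|/r$, we have
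\begin{equation}\label{az}
|W|/r\le|\nabla W|.
\end{equation}
$\bullet$ We set $a=u^r/r$ and $\mathbb{S}=\operatorname{diag}(1,1,-2)$. Then $|a|\le|\nabla u|$, and for $W=fx^\perp$,
\begin{equation}\label{str}
W\cdot\nabla u=aW,\qquad u\cdot\nabla W-aW=(u\cdot\nabla f)\,x^\perp .
\end{equation}

\subsection{Littlewood--Paley decomposition and weights}

Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge\frac43$. Put $\varphi(\xi)=\chi(\xi/2)-\chi(\xi)$. For $j\in\mathbb{Z}$ we use the homogeneous operators
\[
S_j=\chi(2^{-j}D),\qquad \Delta_j=\varphi(2^{-j}D),\qquad \wt\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}.
\]
See \cite{BCD} for Bernstein's inequalities and Bony's decomposition.

Let $P_k$ be the convolution with $2^{3k}(1+2^k|x|)^{-6}$. It dominates every smooth multiplier living at frequency $2^k$. For $f\ge0$,
\begin{equation}\label{P}
P_kf(x)\le(1+2^k|x-y|)^6P_kf(y),\qquad P_kf\lesssim Mf,\qquad P_kP_jf\lesssim P_kf\quad(j\ge k-5).
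\end{equation}
The weight $1/r$, regularized at scale $2^{-k}$, is
\[
w_k=(r^2+4^{-k})^{-1/2}.
\]
Since $1/w_k$ is $1$-Lipschitz and at least $2^{-k}$, we have
\begin{equation}\label{w}
w_k(x)\le(1+2^k|x-y|)w_k(y),\qquad \norm{w_kP_kf}_\ell\lesssim\norm{w_kf}_\ell .
\end{equation}
Also $w_k\le w_j\le2^{j-k}w_k$ for $j\ge k$.

\begin{lemma}\label{Lw}
If the spectrum of $G$ lies in $\operatorname{supp}\varphi(2^{-k}\cdot)$ and $G$ vanishes on the axis, then $\norm{G/r}_\ell\lesssim\norm{w_kG}_\ell$.
\end{lemma}

\begin{proof}
We have $|G|+2^{-k}|\nabla G|\lesssim P_k|G|$. Using the mean value theorem and \eqref{P} where $r\le2^{-k}$, we get $|G|/r\lesssim w_kP_k|G|$ everywhere. Now apply \eqref{w}.
\end{proof}

\subsection{Transport-diffusion equations}

In this subsection $u$ is bounded, Lipschitz in space, divergence-free and axisymmetric without swirl, and $\gamma\in\,]0,2]$. Let $\psi_j$ be the kernel of $\Delta_j$. Then
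\begin{equation}\label{cf}
[\Delta_j,u\cdot\nabla]f(x)=\int\nabla\psi_j(y)\cdot\big(u(x-y)-u(x)\big)f(x-y)\,dy .
\end{equation}
Because $\operatorname{div}u=0$, one may replace $f(x-y)$ by $f(x-y)-f(x)$ in this formula. Hence, for $\delta\in[0,1[$ and with $C^0:=L^\infty$,
\begin{equation}\label{ce}
\norm{[\Delta_j,u\cdot\nabla]f}_\ell\lesssim\min\big\{\norm{\nabla u}_{2\ell}\norm{f}_{2\ell},\ 2^{-j\delta}\norm{\nabla u}_\ell\norm{f}_{C^\delta}\big\}.
\end{equation}

The next two estimates are classical.

\begin{proposition}\label{Ptd}
Let $\partial_tf+u\cdot\nabla f+\mu|D|^\gamma f=h$ with $\mu\ge0$. Then
\[
\norm{f(t)}_\ell\le\norm{f^0}_\ell+\int_0^t\norm{h}_\ell\,d\tau,\qquad 1\le\ell\le\infty .
\]
If $\mu>0$ and $2\le\ell<\infty$, then also
\begin{equation}\label{sm}
\norm{\Delta_jf(t)}_\ell\le e^{-ct2^{j\gamma}}\norm{\Delta_jf^0}_\ell+C2^{-j\gamma}\sup_{[0,t]}\big(\norm{h}_\ell+\norm{[\Delta_j,u\cdot\nabla]f}_\ell\big).
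\end{equation}
\end{proposition}

The first is the maximum principle of \cite{CC}. The second follows from the $L^\ell$ energy estimate for $g=\Delta_jf$ and the inequality $\int|g|^{\ell-2}g\,|D|^\gamma g\ge c2^{j\gamma}\norm{g}_\ell^\ell$ of \cite{CMZ}.

The maximum principle of \cite{La,UY} extends to fractional dissipation.

\begin{proposition}\label{Paz}
Let $\mu\ge0$ and $1<\ell<\infty$. Let $W\in L^\infty_TL^2$ and $H\in L^1_TL^2$ be azimuthal, with
\[
\partial_tW+u\cdot\nabla W-aW+\mu|D|^\gamma W=H .
\]
Then $\norm{W(t)/r}_\ell\le\norm{W^0/r}_\ell+\int_0^t\norm{H/r}_\ell\,d\tau$.
\end{proposition}

\begin{proof}
Assume that the right side is finite. If $\mu=0$, the claim follows from \eqref{str}, since the flow of $u$ preserves volume.

Otherwise replace $\mu|D|^\gamma$ by the bounded operator $\eta^{-1}(1-e^{-\eta\mu|D|^\gamma})$, and call the solution $W_\eta$. By Lemma \ref{Lheat}, $e^{-\eta\mu|D|^\gamma}$ is a contraction for the norm $\norm{\cdot/r}_\ell$. Picard iteration shows that $y=\norm{W_\eta/r}_\ell$ is bounded. The case $\mu=0$ then gives
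\[
e^{t/\eta}y(t)\le y(0)+\int_0^te^{\tau/\eta}\big(\eta^{-1}y+\norm{H/r}_\ell\big)\,d\tau .
\]
By Gronwall's lemma, $W_\eta$ satisfies the claimed estimate. The family $W_\eta$ is bounded in $L^\infty_TL^2$, and the limit problem has at most one solution in this space because $u$ is Lipschitz. So $W_\eta(t)\rightharpoonup W(t)$ as $\eta\to0$, and the estimate passes to the limit.
\end{proof}

We also need a weighted form of the smoothing effect used in \cite{HKR2,MX}.

\begin{proposition}\label{Pws}
Let $\kappa>0$, and let $\theta\in C([0,T];H^s)$ solve the temperature equation in \eqref{B}. For each $j$ there is a function $y_j(t)$, comparable to $\norm{w_j\Delta_j\theta(t)}_2$ uniformly in $j$ and $t$, such that for $1<p\le2$,
\[
\frac{d}{dt}y_j^2+c2^{j\beta}y_j^2\lesssim\norm{\theta}_\infty\norm{w_j\nabla u}_p\norm{w_j\Delta_j\theta}_{p'} .
\]
\end{proposition}

\begin{proof}
Put $\theta_j=\Delta_j\theta$, $w=(r^2+K^24^{-j})^{-1/2}$ and $y_j=\norm{w\theta_j}_2$, where $K\ge1$ is fixed below. Choose a smooth radial function $b\ge c_0>0$, constant outside a compact set, with $b(\xi)=|\xi|^\beta$ on $\operatorname{supp}\varphi$. The operator $B=b(2^{-j}D)$ is a constant plus the convolution with a rescaled Schwartz function. We have
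\[
|w(x)-w(y)|\le w(x)w(y)|x-y|\le K^{-1}2^j|x-y|\,w(y),
\]
and therefore $\norm{[w,B]g}_2\le CK^{-1}\norm{wg}_2$. For $K$ large it follows that
\[
\int w^2\theta_j|D|^\beta\theta_j=2^{j\beta}\int w\theta_j\big(B(w\theta_j)+[w,B]\theta_j\big)\ge\tfrac12c_02^{j\beta}y_j^2 .
\]
Now test the equation for $\theta_j$ with $w^2\theta_j$. Since $|u\cdot\nabla w|\le|a|w$,
\[
\frac12\frac{d}{dt}y_j^2+\frac{\kappa c_0}2\,2^{j\beta}y_j^2\le\big(\norm{w[\Delta_j,u\cdot\nabla]\theta}_p+\norm{wa\theta_j}_p\big)\norm{w\theta_j}_{p'} .
\]
By \eqref{cf}, \eqref{w} and Minkowski's inequality, the bracket is $\lesssim\norm{\theta}_\infty\norm{w_j\nabla u}_p$.
\end{proof}

\section{Modified Riesz transform and commutators near the axis}

Throughout this section $(u,\theta)\in H^s$, $s>\frac52$, is axisymmetric without swirl and $\operatorname{div}u=0$. We consider operators
\[
\R\theta=n(D)\curl(\theta e_3)=n(D)(\partial_2\theta,-\partial_1\theta,0),
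\]
where $n$ is smooth, radial and zero near the origin. We say that $\R$ has \emph{order} $\varepsilon\in[0,1[$ if its symbol $\mathfrak m$ satisfies $|\partial^\sigma\mathfrak m(\xi)|\lesssim|\xi|^{\varepsilon-|\sigma|}$ for all $\sigma$. The field $\R\theta$ is azimuthal. Our aim is to estimate the azimuthal field
\begin{equation}\label{N}
\N=[\R,u\cdot\nabla]\theta+a\R\theta .
\end{equation}

We first separate from $\nabla u$ the part that does not vanish on the axis. Bounds for $\nabla a$ of the following type appear in \cite{HR2,MZ1}.

\begin{proposition}\label{Pvel}
For $1<\ell<\infty$,
\begin{equation}\label{v1}
\norm{(\nabla u-a\mathbb{S})/r}_\ell+\norm{\nabla a}_\ell\lesssim\norm{\omega/r}_\ell .
\end{equation}
For $1<p<2$, $3<q<\infty$ and $k\in\mathbb{Z}$,
\begin{gather}
\norm{\nabla u/r}_p\lesssim\norm{\omega/r}_p,\qquad \sum_j\norm{\Delta_ja}_\infty\lesssim\norm{\omega/r}_p+\norm{\omega/r}_q,\label{v2}\\
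\norm{w_k\nabla u}_2\lesssim(1+|k|)\big(\norm{\omega/r}_2+\norm{u}_2\big).\label{v3}
\end{gather}
\end{proposition}

\begin{proof}
Let $E=\nabla u+\frac12(\partial_3u^3)\mathbb{S}$. By the Biot--Savart law, $E$ is obtained from $\omega$ by double Riesz transforms. The gradient of a smooth divergence-free axisymmetric field without swirl is a multiple of $\mathbb{S}$ on the axis. Hence each $\Delta_kE$ vanishes there, and Lemma \ref{LS} gives $\norm{E/r}_\ell\lesssim\norm{\omega/r}_\ell$. In the frame $(e_r,e_\phi,e_3)$,
\[
\nabla u-a\mathbb{S}=E-E_{\phi\phi}\mathbb{S},\qquad r\partial_ra=E_{rr}-E_{\phi\phi},\qquad r\partial_3a=\partial_3u^r=E_{3r}.
\]
This proves \eqref{v1}. Note that $a\in L^2\cap L^\infty$ and that the axis has codimension two, so $\nabla a$ has no singular part.

The first bound in \eqref{v2} follows from \eqref{v1} and Hardy's inequality in the plane, $\norm{a/r}_p\le\frac p{2-p}\norm{\partial_ra}_p$. The second follows from $\norm{\Delta_ja}_\infty\lesssim2^{j(3/\ell-1)}\norm{\nabla a}_\ell$, with $\ell=p$ for $j<0$ and $\ell=q$ for $j\ge0$.

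For \eqref{v3} it remains to bound $w_ka$. Where $r\ge1$ we have $|w_ka|\le|u|$. Where $r\le1$, the Cauchy--Schwarz inequality gives
\[
|a(r,x_3)|^2\lesssim\int_1^2|a(\rho,x_3)|^2\rho\,d\rho+\log\frac2r\int_0^2|\partial_ra(\rho,x_3)|^2\rho\,d\rho .
\]
Finally, $\int_0^1w_k^2\log\frac2r\;r\,dr\lesssim(1+|k|)^2$.
\end{proof}

Next we write the commutator as a linear operator acting on $\nabla u$. Let $\phi_j$ be the kernel of $\R\wt\varphi(2^{-j}D)$, where $\wt\varphi$ is a radial cut-off supported in an annulus and equal to one for $\frac1{12}\le|\xi|\le\frac{10}3$. For a matrix field $F=(F_{li})$, let $(U_jF)^i=\Delta^{-1}\Delta_j\partial_lF_{li}$. Define $T_\theta=T^1+T^2+T^3$ by
\begin{align*}
T^1F(x)&=-\sum_j\int_0^1\!\!\int\phi_j(y)\,y_l\,S_{j-1}F_{li}(x-\tau y)\,\partial_i\Delta_j\theta(x-y)\,dy\,d\tau,\\
T^2F&=\sum_j\Big(\R\big(U_jF\cdot\nabla S_{j-1}\theta\big)-U_jF\cdot\nabla S_{j-1}\R\theta\Big),\\
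T^3F&=\sum_j\partial_i\Big(\R\big((U_jF)^i\wt\Delta_j\theta\big)-(U_jF)^i\wt\Delta_j\R\theta\Big).
\end{align*}
If $F_{li}=\partial_lu^i$, then $U_jF=\Delta_ju$, and these are the three terms of Bony's decomposition. Thus
\[
[\R,u\cdot\nabla]\theta=T_\theta\nabla u .
\]
If $F$ is equivariant, then each $T^iF$ is equivariant with zero third component, so $\Delta_kT^iF$ vanishes on the axis.

\begin{lemma}\label{LT}
If $\R$ has order $\varepsilon\in[0,1[$, then for every $k\in\mathbb{Z}$,
\begin{equation}\label{pt}
|\Delta_kT_\theta F|\lesssim2^{k\varepsilon}\norm{\theta}_\infty P_k|F| .
\end{equation}
If $\varepsilon=0$, then also $\norm{T_\theta F}_\ell\lesssim\norm{\theta}_\infty\norm{F}_\ell$ for $1<\ell<\infty$.
\end{lemma}

\begin{proof}
Only the terms with $|j-k|\le5$ contribute to $\Delta_kT^1$ and $\Delta_kT^2$, and only those with $j\ge k-5$ contribute to $\Delta_kT^3$. By \eqref{P}, the $j$-th term of $T^1F$ is $\lesssim2^{j\varepsilon}\norm{\theta}_\infty P_j|F|$. We also have
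\[
|U_jF|\lesssim2^{-j}P_j|\wt\Delta_jF|,\qquad \norm{\Delta_j\R\theta}_\infty+2^{-j}\norm{\nabla S_j\R\theta}_\infty\lesssim2^{j\varepsilon}\norm{\theta}_\infty .
\]
Therefore
\begin{equation}\label{T23}
|\Delta_k(T^2+T^3)F|\lesssim\norm{\theta}_\infty\sum_{j\ge k-5}2^{k-j}2^{j\varepsilon}P_kP_j|\wt\Delta_jF| .
\end{equation}
Since $\varepsilon<1$, \eqref{pt} follows from \eqref{P}.

Now let $\varepsilon=0$. By \eqref{T23}, the Littlewood--Paley inequality and the Fefferman--Stein maximal inequality, $T^2+T^3$ satisfies the $L^\ell$ bound. The map $(F,\theta)\mapsto T^1F$ is the bilinear multiplier with symbol
\[
\sum_j\chi(2^{1-j}\xi)\varphi(2^{-j}\eta)\,\eta_i\int_0^1\partial_l\mathfrak m(\eta+\tau\xi)\,d\tau .
\]
Its derivatives of order $N$ are $O((|\xi|+|\eta|)^{-N})$ for every $N$. The Coifman--Meyer theorem \cite{CM,GT} states that such multipliers map $L^\ell\times L^\infty$ into $L^\ell$ for $1<\ell<\infty$.
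\end{proof}

The $L^\ell$ bound is a form of Calder\'on's commutator theorem \cite{Ca}. We need its weighted versions. Set
\[
\Theta_q(\theta)=\sum_{j\in\mathbb{Z}}\norm{w_j\Delta_j\theta}_q .
\]

\begin{proposition}\label{Pcom}
Let $\R$ have order $0$, and let $1<p<2$ and $3<q<\infty$. Then
\begin{align}
\norm{\N/r}_p&\lesssim\norm{\theta}_\infty\norm{\omega/r}_p,\label{c1}\\
\norm{\N/r}_q&\lesssim\big(\norm{\theta}_\infty+\Theta_q(\theta)\big)\big(\norm{\omega/r}_p+\norm{\omega/r}_q\big).\label{c2}
\end{align}
If instead $\R$ has order $\varepsilon\in\,]0,1[$, then for every $k\in\mathbb{Z}$,
\begin{equation}\label{c3}
\norm{w_k\Delta_k\N}_2\lesssim2^{k\varepsilon}(1+|k|)\norm{\theta}_\infty\big(\norm{\omega/r}_2+\norm{u}_2\big).
\end{equation}
\end{proposition}

\begin{proof}
$\bullet$ \textit{Proof of \eqref{c1}.} Lemmas \ref{LT} and \ref{LS} give, for equivariant $F\in L^2$,
\begin{equation}\label{TF}
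\norm{T_\theta F/r}_\ell\lesssim\norm{\theta}_\infty\norm{F/r}_\ell,\qquad1<\ell<\infty .
\end{equation}
Taking $F=\nabla u$ and using \eqref{v2}, we bound the commutator.

The product $a\R\theta$ needs a separate argument, because $\R\theta$ is controlled only in $BMO$. Partition $\{r>0\}$ into the rings
\[
A=\{2^k\le r<2^{k+1},\ i2^k\le x_3<(i+1)2^k\},\qquad k,i\in\mathbb{Z}.
\]
These are all similar to one another. The azimuthal field $\R\theta$ has mean zero on each of them. Hence the John--Nirenberg inequality gives $\norm{\R\theta/r}_{L^3(A)}\lesssim\norm{\R\theta}_{BMO}\lesssim\norm{\theta}_\infty$. With $p^*=\frac{3p}{3-p}$, the H\"older and Sobolev inequalities yield
\[
\norm{a\R\theta/r}_{L^p(A)}\lesssim\norm{\theta}_\infty\norm{a}_{L^{p^*}(A)}\lesssim\norm{\theta}_\infty\big(\norm{\nabla a}_{L^p(A)}+\norm{a/r}_{L^p(A)}\big).
\]
Sum the $p$-th powers over all rings and apply Proposition \ref{Pvel}.

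$\bullet$ \textit{Proof of \eqref{c2}.} We write
\[
\N=T_\theta(\nabla u-a\mathbb{S})+T_\theta(a\mathbb{S})+a\R\theta .
\]
By \eqref{TF} and \eqref{v1}, the first term contributes $C\norm{\theta}_\infty\norm{\omega/r}_q$. By Lemma \ref{Lw}, $\norm{\R\theta/r}_q\lesssim\Theta_q$, so the last term contributes $C\norm{a}_\infty\Theta_q$.

For the middle term put $\vartheta_j=\norm{w_j\Delta_j\theta}_q$. We bound $S_{j-1}a$ and $2^jU_j(a\mathbb{S})$ by $C\norm{a}_\infty$. Then \eqref{w} and the inequality $w_k\lesssim w_j$ for $j\ge k-6$ give
\[
\norm{w_k\Delta_k(T^1+T^3)(a\mathbb{S})}_q\lesssim\norm{a}_\infty\sum_{j\ge k-6}2^{k-j}\vartheta_j .
\]
For $l\le j$ we have $w_j\le2^{j-l}w_l$, so the $L^q$ norms of $w_j\nabla\Delta_l\theta$ and $w_j\nabla\Delta_l\R\theta$ are $\lesssim2^j\vartheta_l$. Hence
\[
\norm{w_k\Delta_kT^2(a\mathbb{S})}_q\lesssim\sum_{|j-k|\le5}\|\wt\Delta_ja\|_\infty\sum_{l\le j}\vartheta_l .
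\]
Summing over $k$ with Lemma \ref{Lw}, we obtain $\norm{T_\theta(a\mathbb{S})/r}_q\lesssim\Theta_q\sum_j\norm{\Delta_ja}_\infty$. Now \eqref{v2} gives \eqref{c2}.

$\bullet$ \textit{Proof of \eqref{c3}.} For the commutator, combine \eqref{pt}, \eqref{w} and \eqref{v3}. For the product, write
\[
\Delta_k(a\R\theta)=\Delta_k(a\,S_{k+3}\R\theta)+\sum_{j\ge k+3}\Delta_k\big((S_{j+3}-S_{j-2})a\;\Delta_j\R\theta\big).
\]
Since $\varepsilon>0$, we have $\norm{S_{k+3}\R\theta}_\infty\lesssim2^{k\varepsilon}\norm{\theta}_\infty$. Using also $w_k\le2^k$, we get
\[
\norm{w_k\Delta_k(a\R\theta)}_2\lesssim\norm{\theta}_\infty\Big(2^{k\varepsilon}\norm{w_ka}_2+\sum_{j\ge k+3}2^{k-j}2^{j\varepsilon}\norm{\nabla a}_2\Big).
\]
Proposition \ref{Pvel} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\subsection{Local solutions and the new unknown}

The standard energy method \cite{BCD} gives a unique maximal solution $(u,\theta)\in C([0,T^*[\,;H^s)$ of \eqref{B}. It satisfies
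\begin{equation}\label{Hs}
\norm{(u,\theta)(t)}_{H^s}\le\norm{(u^0,\theta^0)}_{H^s}+C\int_0^t\big(1+\norm{\nabla u}_\infty+\norm{\nabla\theta}_\infty\big)\norm{(u,\theta)}_{H^s}\,d\tau,
\end{equation}
and its $H^s$ norm is unbounded if $T^*<\infty$. By uniqueness it stays axisymmetric without swirl. Put $U(t)=\int_0^t\norm{\nabla u}_\infty d\tau$. The energy inequality and Proposition \ref{Ptd} give
\begin{equation}\label{basic}
\norm{u(t)}_2\le\norm{u^0}_2+t\norm{\theta^0}_2,\qquad\norm{\theta(t)}_\ell\le\norm{\theta^0}_\ell,\qquad\norm{\nabla\theta(t)}_\infty\le\norm{\nabla\theta^0}_\infty e^{CU(t)} .
\end{equation}
It is therefore enough to bound $U$. From now on $T\le T^*$ is finite, and all estimates are on $[0,T[$.

Let $\mathcal D=\partial_t+u\cdot\nabla-a$. By \eqref{str}, the vorticity equation is
\begin{equation}\label{om}
(\mathcal D+\nu|D|^\alpha)\omega=\curl(\theta e_3).
\end{equation}
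Given a radial symbol $d$ and a number $\lambda\ge1$, to be chosen below, define
\[
\R\theta=\frac{1-\chi(D/\lambda)}{d(D)}\curl(\theta e_3),\qquad L=\chi(D/\lambda)\curl(\theta e_3),\qquad V=\R\theta,\qquad\Gamma=\omega-V .
\]
Apply $\R$ to the temperature equation and subtract the result from \eqref{om}. With $\N$ as in \eqref{N}, we find
\begin{align}
(\mathcal D+\kappa|D|^\beta)V&=-\N,\label{eV}\\
(\mathcal D+\nu|D|^\alpha)\Gamma&=\N+L+\big(d(D)-\nu|D|^\alpha+\kappa|D|^\beta\big)V.\label{eG}
\end{align}
By \eqref{az} and Bernstein's inequality, $\norm{L}_\ell+\norm{L/r}_\ell\lesssim\norm{\theta^0}_\ell$.

Both theorems use the following consequence of the thermal diffusion.

\begin{lemma}\label{Lboot}
Let $\kappa>0$ and $\max\{2,3/\beta\}<\ell<\infty$. If $\norm{\omega}_\ell\le C_T$, then $\norm{\nabla\theta}_\ell+\norm{\nabla\theta}_\infty\le C_T$.
\end{lemma}

\begin{proof}
Suppose that $\norm{\theta}_{C^\delta}\le C_T$ for some $\delta\in[0,1[$. This is true for $\delta=0$. By \eqref{sm} and \eqref{ce}, for $j\ge0$,
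\[
\norm{\Delta_j\theta}_\infty\lesssim2^{3j/\ell}\norm{\Delta_j\theta}_\ell\le C_T\big(2^{-j(s-3/2)}+2^{-j(\delta+\beta-3/\ell)}\big).
\]
Since $s-\frac32>1$, we can raise $\delta$ by $\beta-3/\ell$ as long as it stays below $1$. After finitely many steps we may assume $\delta+\beta-3/\ell>1$. The same estimate then bounds $\sum_{j\ge0}2^{j(1+3/\ell)}\norm{\Delta_j\theta}_\ell$.
\end{proof}

\subsection{A priori estimates in the critical cases}

\begin{proposition}\label{A1}
Under the assumptions of Theorem \ref{T1}, $U(T)\le C_T$.
\end{proposition}

\begin{proof}
We take $d(\xi)=\nu|\xi|^\alpha-\kappa|\xi|^\beta$, as is done for the planar system in \cite{LWXY}. The last term of \eqref{eG} then vanishes. By the assumptions, we can fix $\lambda$ so that
\[
|d(\xi)|\gtrsim\nu|\xi|^\alpha+\kappa|\xi|^\beta\gtrsim|\xi|\qquad\text{for }|\xi|\ge\tfrac34\lambda .
\]
Thus $\R$ has order $0$.

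By \eqref{az}, $\omega^0/r\in L^2$, so by interpolation we may assume $\frac32<p<2$. Fix $q\in\,]3,2p[$ so close to $3$ that $H^{s-2}\subset L^q$. By \eqref{az} again, $\omega^0/r$ and $V^0/r$ belong to $L^p\cap L^q$, and
\[
|\N|/r\le|\nabla[\R,u\cdot\nabla]\theta|+|\nabla u||\nabla V| .
\]
The right side is bounded in $L^p\cap L^q$ on compact subintervals of $[0,T^*[$. Applying Proposition \ref{Paz} to \eqref{eV} and \eqref{eG}, we obtain
\begin{equation}\label{main}
\norm{\omega(t)/r}_\ell\le C_T+2\int_0^t\norm{\N/r}_\ell\,d\tau<\infty,\qquad\ell\in\{p,q\}.
\end{equation}

$\bullet$ \textit{Step 1: Estimation of $\norm{\omega/r}_p$.}

Insert \eqref{c1} into \eqref{main} and apply Gronwall's lemma. Together with Proposition \ref{Pvel} and the Sobolev inequality, this gives
\begin{equation}\label{s1}
\norm{\omega/r}_p+\norm{\nabla u/r}_p+\norm{a}_{p^*}\le C_T,\qquad p^*=\frac{3p}{3-p}>3 .
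\end{equation}

$\bullet$ \textit{Step 2: Estimation of $\Theta_q(\theta)$ in case (a).}

Let $j\ge0$. Since $\norm{w_j\Delta_j\theta}_\infty\lesssim2^j\norm{\theta^0}_\infty$ and $\beta\ge1$, Proposition \ref{Pws}, \eqref{s1} and interpolation give
\[
\frac{d}{dt}y_j^2+c2^jy_j^2\le C_T\,2^{j(1-2/p')}y_j^{2/p'} .
\]
So $y_j$ decreases whenever $y_j^{2/p}>C_T2^{-2j/p'}$. Initially $y_j\le C_T2^{j(1-s)}$. Hence $y_j\le C_T2^{-j(p-1)}$ on $[0,T[$, and
\[
\norm{w_j\Delta_j\theta}_q\le C_T\,y_j^{2/q}\,2^{j(1-2/q)}\le C_T\,2^{j(1-2p/q)} .
\]
For $j<0$ we use $\norm{w_j\Delta_j\theta}_q\lesssim2^j\norm{\theta^0}_q$. As $q<2p$, we conclude that $\Theta_q(\theta)\le C_T$.

$\bullet$ \textit{Step 3: Estimation of $\norm{a}_\infty$ in case (a).}

By Steps 1 and 2, \eqref{c2}, \eqref{main} and Gronwall's lemma, $\norm{\omega/r}_q\le C_T$. Then \eqref{v2} gives $\norm{a}_\infty\le C_T$.

$\bullet$ \textit{Step 4: Estimation of $U$ in case (a).}

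Rewrite \eqref{eG} as
\begin{equation}\label{eG2}
\partial_t\Gamma+u\cdot\nabla\Gamma+\nu|D|^\alpha\Gamma=a\omega+[\R,u\cdot\nabla]\theta+L .
\end{equation}
For $2\le\ell<\infty$, Lemma \ref{LT} and \eqref{basic} give
\begin{equation}\label{unw}
\norm{V}_\ell\le C_T,\qquad\norm{[\R,u\cdot\nabla]\theta+L}_\ell\le C_T(1+\norm{\Gamma}_\ell).
\end{equation}
Step 3, Proposition \ref{Ptd} and Gronwall's lemma now yield $\norm{\omega}_4\le C_T$. By Lemma \ref{Lboot}, $\norm{\nabla\theta}_\infty\le C_T$. Since $a$ is bounded, \eqref{om} then gives $\norm{\omega}_\infty\le C_T$. Finally we insert the inequality
\[
\norm{\nabla u}_\infty\lesssim1+\norm{u}_2+\norm{\omega}_\infty\log(e+\norm{u}_{H^s})
\]
(see \cite{BKM,BCD}) into \eqref{Hs}. This bounds the $H^s$ norm, and hence $U(T)$.

$\bullet$ \textit{Step 5: Estimation of $\norm{\omega}_\ell$ in case (b).}

Let $2\le\ell<\infty$, let $g$ be a Cartesian component of $\Gamma$, and put $h=|g|^{\ell/2-1}g$. We use the Stroock--Varopoulos inequality
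\begin{equation}\label{SV}
\int|g|^{\ell-2}g\,|D|^\alpha g\ge c\norm{h}_{\dot H^{\alpha/2}}^2 .
\end{equation}
Test \eqref{eG2} with $|g|^{\ell-2}g$. By \eqref{unw} and Young's inequality,
\[
\frac1\ell\frac d{dt}\norm{g}_\ell^\ell+c\nu\norm{h}_{\dot H^{\alpha/2}}^2\le2\int|a|h^2+\int|a||V|^\ell+C_T(1+\norm{\Gamma}_\ell^\ell).
\]
Let $\rho=(p^*)'<\frac32$. By \eqref{s1} and \eqref{unw}, $\int|a||V|^\ell\le\norm{a}_{p^*}\norm{V}_{\ell\rho}^\ell\le C_T$. Since $2<2\rho<3$, $\dot H^{1/2}\subset L^3$ and $\alpha\ge1$, we also have
\[
2\int|a|h^2\le C_T\norm{h}_{2\rho}^2\le c\nu\norm{h}_{\dot H^{\alpha/2}}^2+C_T\norm{h}_2^2 .
\]
Summing over the components and using Gronwall's lemma, we get $\norm{\Gamma}_\ell+\norm{\omega}_\ell\le C_T$ for every $\ell\in[2,\infty[$.

$\bullet$ \textit{Step 6: Estimation of $U$ in case (b).}

By Step 5 and $|a|\le|\nabla u|$, the right side of \eqref{eG2} is bounded in $L^4$. By \eqref{ce}, so is $[\Delta_j,u\cdot\nabla]\Gamma$, uniformly in $j$. Integrating \eqref{sm} in time, we get
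\[
\sum_{j\ge0}\norm{\Delta_j\Gamma}_{L^1_TL^\infty}\le C_T\sum_{j\ge0}2^{j(3/4-\alpha)}\le C_T .
\]
By \eqref{basic},
\[
\sum_{j\ge0}\norm{\Delta_jV}_\infty\lesssim\sum_{j\ge0}\min\big\{\norm{\theta}_\infty,2^{-j}\norm{\nabla\theta}_\infty\big\}\le C_T(1+U).
\]
Since $\norm{\nabla u}_\infty\lesssim\norm{u}_2+\sum_{j\ge0}\norm{\Delta_j\omega}_\infty$, we obtain $U(t)\le C_T+C_T\int_0^tU\,d\tau$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{A priori estimates with two dissipations}

\begin{proposition}\label{A2}
Under the assumptions of Theorem \ref{T2}, $U(T)\le C_T$.
\end{proposition}

\begin{proof}
Since $\nu,\kappa>0$, the $H^s$ energy estimate gives $(u,\theta)\in L^2_{\rm loc}([0,T^*[\,;H^{s+\min\{\alpha,\beta\}/2})$. Higher Sobolev regularity persists up to $T^*$, by \eqref{Hs}. Iterating, we see that the solution belongs to every $H^\sigma$ for $0<t<T^*$. After shifting the initial time, we may assume this of the data.

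We now take $d(\xi)=\nu|\xi|^\alpha$ and $\lambda=1$, which is the choice of \cite{MX} at high frequencies. The last term of \eqref{eG} becomes $\kappa|D|^\beta V$. The assumptions allow us to fix $\varepsilon$ with
\[
\max\{1-\alpha,0\}<\varepsilon<\min\{\beta,\alpha/2\}.
\]
Then $\R$ has order $\varepsilon$, and $\Delta_jV=0$ for $j\le-2$.

$\bullet$ \textit{Step 1: Estimation of $\norm{\omega/r}_2$.}

Let $X(t)=1+\sup_{[0,t]}\norm{\omega/r}_2$. Proposition \ref{Pws} with $p=2$ and \eqref{v3} give
\begin{equation}\label{t1}
\norm{w_j\Delta_j\theta(t)}_2\le C_T\,2^{-j\beta}(1+|j|)X(t),\qquad j\ge-1,
\end{equation}
where the case $j=-1$ is trivial. By Lemma \ref{Lw}, for every $J\ge0$,
\[
\norm{V/r}_2\le C_T\sum_{-1\le j\le J}2^{j(1+\varepsilon)}+C_TX\sum_{j>J}2^{j(\varepsilon-\beta)}(1+j).
\]
Taking $J$ large, we deduce
\begin{equation}\label{t2}
X(t)\le C_T+2\sup_{[0,t]}\norm{\Gamma/r}_2 .
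\end{equation}
Let $H=\N+L+\kappa|D|^\beta V$ be the right side of \eqref{eG}. By \eqref{c3} and \eqref{t1},
\[
\norm{w_k\Delta_kH}_2\le C_T\,2^{k\varepsilon}(1+|k|)X,\qquad k\in\mathbb{Z}.
\]
Test \eqref{eG} with $\Gamma/r^2$. The transport and stretching terms drop out by \eqref{str}. We estimate the blocks of $H$ by Lemma \ref{Lw} for $k<0$ and by Lemma \ref{Ldual} for $k\ge0$. With $\mathcal E$ as in Lemma \ref{Ldual},
\[
\frac12\frac d{dt}\norm{\Gamma/r}_2^2+\nu\mathcal E(\Gamma)\le C_TX\norm{\Gamma/r}_2+C_TX\,\mathcal E(\Gamma)^{1/2}\sum_{k\ge0}2^{k(\varepsilon-\alpha/2)}(1+k).
\]
The series converges. Young's inequality, \eqref{t2} and Gronwall's lemma give $X\le C_T$. By \eqref{v1} and the Sobolev inequality, $\norm{a}_6\le C_T$.

$\bullet$ \textit{Step 2: Estimation of $\norm{\omega}_\ell$.}

Fix any finite $\ell>2$ with $\varepsilon+3/\ell<\beta$, and let $Y(t)=1+\sup_{[0,t]}\norm{\omega}_\ell$. By \eqref{sm} and \eqref{ce},
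\[
\norm{\Delta_j\theta}_\ell\le C_T2^{-j\beta}Y,\qquad j\ge-1 .
\]
Splitting the frequencies as in Step 1 and using Bernstein's inequality, we obtain
\[
Y(t)\le C_T+2\sup_{[0,t]}\norm{\Gamma}_\ell,\qquad\norm{V}_\ell+\norm{V}_\infty\le C_TY .
\]
Equation \eqref{eG} reads
\[
\partial_t\Gamma+u\cdot\nabla\Gamma+\nu|D|^\alpha\Gamma=a\Gamma+aV+H',\qquad H'=[\R,u\cdot\nabla]\theta+L+\kappa|D|^\beta V .
\]
By \eqref{pt} and the bound on $\Delta_j\theta$, we have $\norm{\Delta_kH'}_\ell\le C_T2^{k\varepsilon}Y$ for all $k\in\mathbb{Z}$.

Let $g$ be a component of $\Gamma$, and put $h=|g|^{\ell/2-1}g$ and $\Phi=|g|^{\ell-2}g=|h|^{1-2/\ell}h$. H\"older's inequality gives
\[
\norm{\Phi(\cdot-y)-\Phi}_{\ell'}\lesssim\norm{g}_\ell^{\ell/2-1}\norm{h(\cdot-y)-h}_2\lesssim|y|^{\alpha/2}\norm{g}_\ell^{\ell/2-1}\norm{h}_{\dot H^{\alpha/2}} .
\]
Hence $\|\wt\Delta_k\Phi\|_{\ell'}\lesssim2^{-k\alpha/2}\norm{g}_\ell^{\ell/2-1}\norm{h}_{\dot H^{\alpha/2}}$. We use this for $k\ge0$, and $\norm{\Phi}_{\ell'}=\norm{g}_\ell^{\ell-1}$ for $k<0$. Since $0<\varepsilon<\alpha/2$,
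\[
\Big|\int H'\Phi\Big|\le C_TY^\ell+C_TY^{\ell/2}\norm{h}_{\dot H^{\alpha/2}} .
\]
By Step 1 and the embedding $\dot H^{1/4}\subset L^{12/5}$,
\[
\int|a|(|g|+|V|)|\Phi|\le\norm{a}_6\big(2\norm{h}_{12/5}^2+\norm{V}_{6\ell/5}^\ell\big)\le C_T\big(\norm{h}_{\dot H^{1/4}}^2+Y^\ell\big).
\]
As $\frac14<\frac\alpha2$, the dissipation \eqref{SV} absorbs the terms containing $h$, up to $C_TY^\ell$. Thus $Y(t)^\ell\le C_T+C_T\int_0^tY^\ell d\tau$. We conclude that $\norm{\omega}_\ell\le C_T$ for all large finite $\ell$.

$\bullet$ \textit{Step 3: Estimation of $U$.}

Take $\ell$ large, and in particular $\ell>3/\alpha$. By Step 2 and Lemma \ref{Lboot}, $a\omega+\curl(\theta e_3)$ is bounded in $L^\ell$. By \eqref{ce}, so is $[\Delta_j,u\cdot\nabla]\omega$, uniformly in $j$. Applying \eqref{sm} to \eqref{om}, we find
\[
U(T)\le C_T+C_T\sum_{j\ge0}2^{j(3/\ell-\alpha)}\le C_T .\qedhere
\]
\end{proof}

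\subsection{Existence and uniqueness}

Suppose that $T^*<\infty$, and take $T=T^*$ in Proposition \ref{A1} or \ref{A2}. By \eqref{basic} and \eqref{Hs}, the $H^s$ norm stays bounded on $[0,T^*[$, which is a contradiction. So the solution is global. Uniqueness is part of the local theory. This proves Theorems \ref{T1} and \ref{T2}.\qed

\section{Appendix: Technical Lemmas}

The weight $r^{-\ell}$ is not locally integrable for $\ell\ge2$, so the usual weighted theory of singular integrals does not apply to it. The first lemma, modelled on Stein's theorem on power weights \cite{St}, shows that vanishing on the axis makes up for this.

\begin{lemma}\label{LS}
Let $T$ be a linear operator which is bounded on each $L^\ell$, $1<\ell<\infty$, with norm at most $C_\ell A$. Assume that $|\Delta_kTG|\le A\,P_k|G|$ for all $G$ and all $k\in\mathbb{Z}$. Let $F\in L^2$ be such that every $\Delta_kTF$ vanishes on the axis. Then
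\[
\norm{TF/r}_\ell\lesssim A\norm{F/r}_\ell,\qquad1<\ell<\infty .
\]
\end{lemma}

\begin{proof}
We may take $A=1$ and $g:=|F|/r\in L^\ell$. The pointwise assumption means that $\Delta_kT$ has a kernel $K_k(x,y)$ dominated by that of $P_k$. Write $F=x_1G_1+x_2G_2$ with $G_i=x_iF/r^2$, so that $|G_i|\le g$. Given $x$ off the axis, define $n\in\mathbb{Z}$ by $2^{-n}\le r<2^{1-n}$. We split the series $TF=\sum_k\Delta_kTF$, which converges almost everywhere, at $k=n$.

For $k\ge n$ we use
\[
\Delta_kTF(x)=\sum_{i=1,2}\Big(x_i\,\Delta_kTG_i(x)+\int K_k(x,y)(y_i-x_i)G_i(y)\,dy\Big).
\]
The integral is $\lesssim2^{-k}Mg(x)$, and $\sum_{k\ge n}\Delta_kTG_i=TG_i-S_nTG_i$. Hence, almost everywhere,
\[
\frac1r\Big|\sum_{k\ge n}\Delta_kTF\Big|\lesssim M(TG_1)+M(TG_2)+Mg .
\]
The $L^\ell$ norm of the right side is $\lesssim\norm{g}_\ell$.

For $k<n$ we have $2^kr<1$. Moreover $|\nabla\Delta_kTF|\lesssim2^kP_k|F|$, and $\Delta_kTF$ vanishes at $(0,x_3)$. By \eqref{P},
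\[
r^{-1}|\Delta_kTF(x)|\lesssim2^kP_k(rg)(x).
\]
Put $\bar g(y')=\norm{g(y',\cdot)}_{L^\ell(\mathbb{R})}$. We apply Young's inequality in $x_3$ and note that $1+2^k(|x'|+|y'|)\le3+2^k|x'-y'|$. This gives
\begin{align*}
\Big\|\frac1r\sum_{k<n}|\Delta_kTF(x',\cdot)|\Big\|_{L^\ell(\mathbb{R})}
&\lesssim\int_{\mathbb{R}^2}\sum_{k<n}\frac{2^{3k}\,|y'|\,\bar g(y')}{(1+2^k(|x'|+|y'|))^5}\,dy'\\
&\lesssim\int_{\mathbb{R}^2}\frac{|y'|}{(|x'|+|y'|)^3}\,\bar g(y')\,dy' .
\end{align*}
The last kernel is homogeneous of degree $-2$, and both integrals
\[
\int_{\mathbb{R}^2}\frac{|y'|^{1-2/\ell}}{(1+|y'|)^3}\,dy',\qquad\int_{\mathbb{R}^2}\frac{|x'|^{-2/\ell'}}{(1+|x'|)^3}\,dx'
\]
are finite. By Schur's test it defines a bounded operator on $L^\ell(\mathbb{R}^2)$.
\end{proof}

\begin{lemma}\label{Lheat}
If $W$ is azimuthal, $\gamma\in\,]0,2]$ and $1\le\ell\le\infty$, then $\|(e^{-t|D|^\gamma}W)/r\|_\ell\le\norm{W/r}_\ell$.
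\end{lemma}

\begin{proof}
By Bochner's subordination formula, $e^{-t|D|^\gamma}$ is an average of heat operators with respect to a probability measure. So we may take $\gamma=2$.

We have $e^{t\Delta}(fx^\perp)=(Q_tf)x^\perp$, where $Q_t$ is the semigroup generated by $\partial_r^2+\frac3r\partial_r+\partial_3^2$. This is the heat semigroup of $\mathbb{R}^4\times\mathbb{R}$, so it is positive and contracts $L^\infty$. The Lamb--Oseen formula $e^{t\Delta}(x^\perp/r^2)=(1-e^{-r^2/4t})x^\perp/r^2$ shows that, for $f\ge0$,
\[
\int_{\mathbb{R}^3}Q_tf\,dx=\int_{\mathbb{R}^3}fx^\perp\cdot e^{t\Delta}\frac{x^\perp}{r^2}\,dx\le\int_{\mathbb{R}^3}f\,dx .
\]
Thus $Q_t$ also contracts $L^1(\mathbb{R}^3)$, and we conclude by interpolation.
\end{proof}

For azimuthal fields, let $(W,W')_*=\int W\cdot W'\,r^{-2}dx$, with norm $\norm{\cdot}_*$.

\begin{lemma}\label{Ldual}
Let $0<\alpha<2$, and let $W$ and $H$ be azimuthal and belong to all Sobolev spaces. Then $\mathcal E(W):=(|D|^\alpha W,W)_*\ge0$, and
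\[
|(\Delta_kH,W)_*|\lesssim2^{-k\alpha/2}\norm{w_k\Delta_kH}_2\,\mathcal E(W)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $e(t)=(W-e^{t\Delta}W,W)_*$. By Lemma \ref{Lheat}, $e^{t\Delta}$ is a contraction for $\norm{\cdot}_*$, and hence so is its adjoint $(e^{t\Delta})^*$ with respect to $(\cdot,\cdot)_*$. Therefore
\[
\|W-(e^{t\Delta})^*W\|_*^2\le2e(t),\qquad\mathcal E(W)=c_\alpha\int_0^\infty e(t)\,t^{-1-\alpha/2}\,dt\ge0 .
\]
So there is $t\in[4^{-k},2\cdot4^{-k}]$ with $e(t)\lesssim2^{-k\alpha}\mathcal E(W)$. For this $t$, the field $G=(1-e^{t\Delta})^{-1}\Delta_kH$ is azimuthal and satisfies $|G|\lesssim P_k|\Delta_kH|$. Lemma \ref{Lw} and \eqref{w} give $\norm{G}_*\lesssim\norm{w_k\Delta_kH}_2$. Finally,
\[
|(\Delta_kH,W)_*|=\big|\big(G,W-(e^{t\Delta})^*W\big)_*\big|\le\norm{G}_*\sqrt{2e(t)} .\qedhere
\]
\end{proof}

\end{document}
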